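\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\outgh}{\out^0(A_\G;\calg,\calh^t)}

\title[A short proof of the Day--Wade decomposition]{A short proof of the Day--Wade decomposition for automorphism groups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

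\begin{abstract}
Day and Wade proved that the outer automorphism group of a right-angled Artin group is, up to finite index, an iterated extension of free abelian groups, groups $\gl(n,\Z)$, and Fouxe-Rabinovitch groups, and that it is of type VF. We give a short proof of both results, including their relative versions.

We restrict to an invariant special subgroup that is minimal among those on which the action is nontrivial, and compute the image directly. The proof needs neither generators for relative automorphism groups nor a description of the images of general restriction homomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\G$ determines a right-angled Artin group (RAAG) $A_\G$, with one generator for each vertex and relations saying that adjacent vertices commute. A subgroup generated by a set of vertices is called \emph{special}. At the two extremes $\out(A_\G)$ is $\gl(n,\Z)$ or $\out(\F_n)$. Day and Wade \cite{DW} showed that in general it is assembled from abelian groups, copies of $\gl(n,\Z)$, and relative forms of $\out(\F_n)$. The aim of this paper is to give a short proof of their theorem.

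An outer automorphism \emph{preserves} a subgroup $H$ if one of its representatives maps $H$ onto itself. It \emph{acts trivially} on $H$ if one of its representatives fixes $H$ pointwise. The \emph{Fouxe-Rabinovitch group} of a free factor decomposition $A=A_1\ast\dots\ast A_k\ast\F_m$ consists of the elements of $\out(A)$ that act trivially on every $A_i$. We write $\out^0(A_\G)$ for the finite index subgroup of $\out(A_\G)$ generated by inversions, transvections and partial conjugations.

\begin{thmA}[Day--Wade]\label{th:A}
For every finite graph $\G$ there is a subnormal series
\[1=N_0\leq N_1\leq\dots\leq N_k=\out^0(A_\G)\]
in which each quotient $N_{i+1}/N_i$ is isomorphic to one of the following:
\begin{itemize}
\item a free abelian group of finite rank;
\item $\gl(n,\Z)$ for some $n$;
\item the Fouxe-Rabinovitch group of a free factor decomposition of a special subgroup of $A_\G$ into special subgroups.
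\end{itemize}
\end{thmA}

A group is of \emph{type F} if it has a finite classifying space, and of \emph{type VF} if some finite index subgroup is of type F. The \emph{level $l$ congruence subgroup} $\out^{[l]}(A_\G)$ consists of the elements acting as the identity on $H_1(A_\G;\Z/l\Z)$.

\begin{thmA}[Day--Wade]\label{th:B}
If $l\geq3$, then $\out^{[l]}(A_\G)$ is of type F. In particular, $\out(A_\G)$ is of type VF.
\end{thmA}

\subsection{Relative automorphism groups}

Let $\calg$ and $\calh$ be sets of special subgroups. Following \cite{DW}, we write $\outgh$ for the group of elements of $\out^0(A_\G)$ that preserve each member of $\calg$ and act trivially on each member of $\calh$. We prove both theorems for all of these groups (Theorems~\ref{th:series} and~\ref{th:typeF}).

If such a group preserves a special subgroup $A_\Delta$, then it has a \emph{restriction homomorphism} $R_\Delta$ to $\out(A_\Delta)$. The kernel is again a relative automorphism group, obtained by adding $A_\Delta$ to $\calh$. The difficulty lies in the image.

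Day and Wade determine the image for every invariant $A_\Delta$. They first find generators for all relative automorphism groups, by embedding $\G$ in a larger graph. They then characterize the invariant special subgroups through a relative notion of connectivity, and compare connectivity in $\Delta$ and in $\G$ in order to lift generators. Their induction runs over both kernels and images. It ends in five base cases, one of which rests on a theorem of Charney and Vogtmann \cite{CV11} about amalgamated restriction maps.

All of these steps can be avoided by choosing $\Delta$ to be minimal.

\begin{thmA}\label{th:C}
Let $G=\outgh$. Suppose that $A_\Delta$ is minimal among the special subgroups which $G$ preserves and on which $G$ does not act trivially, and let $Q=R_\Delta(G)$. Then for some $\Lambda\subset\Delta$ the retraction $A_\Delta\to A_\Lambda$ induces a homomorphism $P\colon Q\to\out(A_\Lambda)$ whose kernel is free abelian of finite rank, and either
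\begin{enumerate}
\item $A_\Lambda\cong\Z^n$ for some $n\geq0$ and $P(Q)=\gl(n,\Z)$, or
\item $P(Q)$ is the Fouxe-Rabinovitch group of a free factor decomposition of $A_\Lambda$ into special subgroups.
\end{enumerate}
\end{thmA}

Theorems~\ref{th:A} and~\ref{th:B} follow by an induction on kernels alone, in which the graph never changes. Two observations lead to Theorem~\ref{th:C}.
\begin{itemize}
\item A maximal invariant subgraph omitting a vertex $x$ always supports a partial conjugation by $x$ that lies in $G$ (Lemma~\ref{le:elements}). When $\Delta$ is minimal, these supply the partial conjugations of the Fouxe-Rabinovitch group.
\item If $\Delta$ is not complete, then either its maximal proper invariant subgraphs form a free factor system modulo the center, or $Q$ embeds in a free abelian group. In the second case the image does not have to be identified.
\end{itemize}
The only outside results used for Theorem~\ref{th:A} are the description of the centralizer of a vertex \cite{Ser} and Laurence's generators for $\aut(A_\G)$ \cite{Lau}. The relative generating theorem, which is the starting point of \cite{DW}, comes out at the end as a corollary.

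\subsection{Earlier work}

Restriction and projection homomorphisms come from Charney, Crisp and Vogtmann \cite{CCV,CV09}. The relative setting, the induction through kernels of restriction maps, and the plan of lifting generators are due to Day and Wade. Lemmas~\ref{le:intersection} and~\ref{le:star} are variants of a lemma of Hensel and Kielak \cite[Lemma~4.2]{HK}; see also \cite[Lemma~3.13]{DW}. In their work on Nielsen realization for finite groups, Hensel and Kielak also argue according to whether maximal proper invariant subgraphs overlap.

Br\"uck \cite{Bru} makes the Day--Wade induction more explicit, and his base cases attached to single vertices correspond to the case $F\neq\emptyset$ of Section~\ref{s:minimal}. That paper, like \cite{DSW} and \cite{MPM}, takes the results of \cite{DW} as input. We know of no earlier proof that is independent of them, and we use none of them here.

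\section{Background}

\subsection{Special subgroups, links, and stars}

Let $V$ be the vertex set of $\G$. We identify a subset $X\subset V$ with the full subgraph it spans, and we say that an automorphism preserves, or acts trivially on, $X$ when it does so for $A_X=\langle X\rangle$. The members of $\calg$ and $\calh$ are also treated as subsets of $V$.

The \emph{link} $\lk(v)$ is the set of neighbors of $v$, and the \emph{star} is $\st(v)=\lk(v)\cup\{v\}$. Put
\[X^\perp=\bigcap_{x\in X}\st(x),\qquad Z(X)=X\cap X^\perp.\]
Killing the vertices outside $X$ defines a retraction $r_X\colon A_\G\to A_X$. It satisfies $r_X(A_Y)=A_{X\cap Y}$, so $A_X\cap A_Y=A_{X\cap Y}$. The centralizer of a vertex $v$ is $A_{\st(v)}$ \cite{Ser}. Hence $A_X$ has centralizer $A_{X^\perp}$ and center $A_{Z(X)}$.

The next lemma is standard (compare \cite{CCV}).

\begin{lemma}\label{le:conj}
If $gA_Xg^{-1}\subset A_Y$, then $X\subset Y$ and $g\in r_Y(g)A_{X^\perp}$.
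\end{lemma}

\begin{proof}
Abelianizing shows that $X\subset Y$. For $a\in A_X$ we then have $gag^{-1}=r_Y(gag^{-1})=r_Y(g)\,a\,r_Y(g)^{-1}$, so $r_Y(g)^{-1}g$ centralizes $A_X$.
\end{proof}

\subsection{Generating sets and invariant subgroups}

Write $v\leq w$ if $\lk(v)\subset\st(w)$. This relation is reflexive and transitive \cite[Section~2]{CV09}. Laurence \cite{Lau} proved that $\aut(A_\G)$ is generated by the symmetries of $\G$ and the following automorphisms, each of which fixes the vertices not mentioned:
\begin{itemize}
\item \emph{inversions} $\iota_v\colon v\mapsto v^{-1}$;
\item \emph{transvections} $\rho^w_v\colon v\mapsto vw$, where $v\leq w$ and $v\neq w$;
\item \emph{partial conjugations} $\pi^x_K\colon u\mapsto xux^{-1}$ for $u\in K$, where $K$ is a union of connected components of $\G-\st(x)$.
\end{itemize}
These three families generate a subgroup $\aut^0(A_\G)$, whose image in $\out(A_\G)$ is $\out^0(A_\G)$. Graph symmetries normalize $\aut^0(A_\G)$. So every automorphism has the form $\sigma\psi$ with $\sigma$ a graph symmetry and $\psi\in\aut^0(A_\G)$, and $\out^0(A_\G)$ has finite index.

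We need one known family of invariant subgroups (see \cite{DR}).

\begin{lemma}\label{le:cone}
For each $v$, the group $\out^0(A_\G)$ preserves $V_{\geq v}=\{w\mid v\leq w\}$.
\end{lemma}

\begin{proof}
This is clear for inversions and for $\pi^x_K$ with $v\leq x$. For transvections it follows from transitivity. If $v\not\leq x$, choose $u\in\lk(v)-\st(x)$. Then $V_{\geq v}\subset\st(u)$, so $V_{\geq v}$ meets at most one component of $\G-\st(x)$, and $\pi^x_K$ acts trivially on it.
\end{proof}

\subsection{Fouxe-Rabinovitch groups}

The following generating set is classical \cite{FR}. It is usually stated for freely indecomposable factors, so we include a proof.

\begin{lemma}\label{le:FR}
Let $\Lambda=C_1\sqcup\dots\sqcup C_k\sqcup F$ be a graph in which every edge lies in one of the nonempty subgraphs $C_i$. The Fouxe-Rabinovitch group of $A_\Lambda=A_{C_1}\ast\dots\ast A_{C_k}\ast A_F$ is generated by the classes of
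\[\iota_v,\ \rho^w_v\quad(v\in F,\ w\in\Lambda-\{v\})\qquad\text{and}\qquad\pi^x_{C_i}\quad(x\in\Lambda-C_i).\]
\end{lemma}

\begin{proof}
Let $E$ be generated by these automorphisms and the inner ones. Each element of $E$ acts trivially on each $C_i$. The group $E$ contains the permutations of $F$, and the conjugation of any one vertex of $F$ by another vertex. It therefore also contains the conjugation of any one factor $A_{C_i}$ by an element of $A_{C_i}$.

Suppose first that each $C_i$ is connected and has at least two vertices. Let $D$ be the group of automorphisms that fix $F$ pointwise and permute the subgroups $A_{C_i}$. Then $D$ normalizes $E$. Here $v\in C_i$ and $v\leq w$ imply $w\in C_i$, so inspection of Laurence's generators gives $\aut(A_\Lambda)=ED$. If an element of $D$ acts trivially on every $C_i$, then by Lemma~\ref{le:conj} it restricts to an inner automorphism of every $A_{C_i}$, and so lies in $E$. This proves the lemma in this case.

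In general, enlarge each $C_i$ by a new vertex $t_i$ adjacent to all of $C_i$. An automorphism $\phi$ acting on each $A_{C_i}$ as conjugation by $g_i$ extends by $t_i\mapsto g_it_ig_i^{-1}$. The extension is invertible, since $\phi^{-1}$ extends in the same way using the elements $\phi^{-1}(g_i^{-1})$. Express the extension in the generators found above, and then kill the $t_i$. Each generator descends to a generator of $E$ or to the identity, so $\phi\in E$.
\end{proof}

\section{Relative automorphism groups}

In this section and the next we fix $G=\outgh$. A set $X\subset V$ is \emph{invariant} if every element of $G$ preserves it. If $G$ acts trivially on $X$, then all subsets of $X$ are invariant.

\subsection{Invariant special subgroups}

\begin{lemma}\label{le:intersection}
\leavevmode
\begin{enumerate}
\item If every element of $G$ has a representative mapping $A_X$ into itself, then $X$ is invariant.
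\item If $X$ and $Y$ are invariant, then so is $X\cap Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take such representatives $\phi$ of $\Phi$ and $\psi$ of $\Phi^{-1}$. The inner automorphism $\phi\psi$ maps $A_X$ into itself, hence onto itself by Lemma~\ref{le:conj}. So $\phi(A_X)=A_X$.

(2) Choose a representative with $\phi(A_X)=A_X$, and write $\phi(A_Y)=gA_Yg^{-1}$. Then
\[\phi(A_{X\cap Y})\subset A_X\cap gA_Yg^{-1}\subset r_X(gA_Yg^{-1})=r_X(g)\,A_{X\cap Y}\,r_X(g)^{-1},\]
and (1) applies.
\end{proof}

Thus every vertex $v$ lies in a smallest invariant set $\bar v$. Lemma~\ref{le:cone} gives $\bar v\subset V_{\geq v}$, and therefore
\begin{equation}\label{eq:perp}
\lk(v)\subset\bar v^\perp\subset\st(v).
\end{equation}

\begin{lemma}\label{le:star}
Let $X_1,\dots,X_k$ be invariant sets containing a vertex $v$, where $k\geq1$. Then $U=\st(v)\cup X_1\cup\dots\cup X_k$ is invariant.
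\end{lemma}

\begin{proof}
By \eqref{eq:perp} we have $U=\bar v^\perp\cup X_1\cup\dots\cup X_k$. Given an element of $G$, choose a representative $\phi$ with $\phi(A_{\bar v})=A_{\bar v}$. Then $\phi$ also maps the centralizer $A_{\bar v^\perp}$ to itself. Write $\phi(A_{X_i})=g^{-1}A_{X_i}g$. This group contains $\phi(A_{\bar v})=A_{\bar v}$, so Lemma~\ref{le:conj} gives $g\in A_{X_i}A_{\bar v^\perp}\subset A_U$. Hence $\phi(A_U)\subset A_U$, and Lemma~\ref{le:intersection}(1) applies.
\end{proof}

\subsection{Some elements of $G$}

\begin{lemma}\label{le:elements}
\leavevmode
\begin{enumerate}
\item If $v$ lies in no member of $\calh$, then $G$ contains the classes of $\iota_v$ and of $\rho^w_v$ for all $w\in\bar v-\{v\}$.
\item Let $B$ be maximal among the invariant sets that omit a vertex $x$, and let $K=B-\st(x)$. Then $\pi^x_K$ is defined, and $G$ contains its class.
\end{enumerate}
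\end{lemma}

\begin{proof}
(1) The transvections are defined because $\bar v\subset V_{\geq v}$. These automorphisms fix pointwise any set that omits $v$. They preserve any invariant set containing $v$, since such a set contains $\bar v$.

(2) Let $X$ be an invariant set that omits $x$ and contains some $u\in K$. By Lemma~\ref{le:star}, the set $\st(u)\cup B\cup X$ is invariant. It omits $x$, so maximality gives
\begin{equation}\label{eq:max}
\st(u)\cup X\subset B.
\end{equation}
Taking $X=B$ shows that $K$ is a union of components of $\G-\st(x)$, so $\pi^x_K$ is defined. By \eqref{eq:max}, any invariant set $X$ omitting $x$ is either disjoint from $K$ or contained in $B$. Accordingly, $\pi^x_K$ agrees on $X\cup\{x\}$ with the identity or with conjugation by $x$.

Thus $\pi^x_K$ preserves the members of $\calg$ that omit $x$, and it clearly preserves those that contain $x$. If $X\in\calh$, then $X-\{x\}$ is invariant, so $\pi^x_K$ acts trivially on $X$.
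\end{proof}

\section{Restriction homomorphisms}\label{s:minimal}

Let $\Delta$ be invariant. For $\Phi\in G$, choose a representative mapping $A_\Delta$ onto itself, and let $R_\Delta(\Phi)\in\out(A_\Delta)$ be the class of its restriction. By Lemma~\ref{le:conj} this defines a homomorphism, and $\Phi$ preserves, or acts trivially on, a subset of $\Delta$ exactly when $R_\Delta(\Phi)$ does. In particular,
\begin{equation}\label{eq:kernel}
\ker R_\Delta=\out^0(A_\G;\calg,(\calh\cup\{\Delta\})^t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Call a set \emph{small} if it is an invariant proper subset of $\Delta$. By the minimality of $\Delta$, the group $Q$ acts trivially on every small set.

Let $F$ be the set of vertices of $\Delta$ that lie in no small set, so that $\bar v=\Delta$ for $v\in F$. Such a vertex lies in no member of $\calh$, for otherwise $\Delta=\bar v=\{v\}$ and $G$ would act trivially on $\Delta$. By Lemma~\ref{le:elements}(1),
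\begin{equation}\label{eq:free}
\text{$Q$ contains the classes of $\iota_v$ and $\rho^w_v$ for all $v\in F$ and $w\in\Delta-\{v\}$.}
\end{equation}

Put $Z=Z(\Delta)-F$. Every automorphism of $A_\Delta$ representing an element of $Q$ sends each vertex of $Z$ to a conjugate, and so fixes it. Passing to $A_\Delta/A_Z=A_{\Delta-Z}$ therefore gives a homomorphism
\[P\colon Q\to\out(A_{\Delta-Z}).\]
An element of $\ker P$ has a representative that sends $a\in A_{\Delta-Z}$ to $af(a)$, for some $f\in\Hom(A_{\Delta-Z},A_Z)$. The map $f$ is determined by the action on $H_1(A_\Delta;\Z)$, and this embeds $\ker P$ in $\Hom(A_{\Delta-Z},A_Z)$. So $\ker P$ is free abelian of finite rank. In the first two cases below we take $\Lambda=\Delta-Z$.

\medskip
\noindent\textbf{Case 1: $\Delta$ is complete.}
Here $\Lambda=F$, and $P$ maps onto $\gl(|F|,\Z)$ by \eqref{eq:free}.

\medskip
From now on $\Delta$ is not complete. The center of $A_\Delta$ is characteristic, so $Z(\Delta)$ is small and $Z=Z(\Delta)$. For $v\in F$, \eqref{eq:perp} gives $\lk(v)\cap\Delta\subset Z$, so $v$ is isolated in $\Delta-Z$. Let $Y=\Delta-(Z\cup F)$, and for $y\in Y$ put
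\[U(y)=(\st(y)\cap\Delta)\ \cup\ \bigcup\,\{X\mid X\text{ is small and }y\in X\}.\]
This set contains $Z$, and it is invariant by Lemmas~\ref{le:star} and~\ref{le:intersection}(2). So it is either small or equal to $\Delta$.

\medskip
\noindent\textbf{Case 2: $U(y)$ is small for every $y\in Y$.}
Then $U(y)$ is the largest small set containing $y$. If $y'\in U(y)-Z$, then $y'\in Y$ and $U(y)\subset U(y')$. Hence $y\in U(y')$, and $U(y)=U(y')$. The distinct sets $U(y)-Z$ thus form a partition $C_1,\dots,C_k$ of $Y$. No edge joins two different parts, because $\st(y)\cap\Delta\subset U(y)$. Therefore
\[A_\Lambda=A_{C_1}\ast\dots\ast A_{C_k}\ast A_F,\]
with $A_F$ free. As each $C_i\cup Z$ is small, $P(Q)$ lies in the Fouxe-Rabinovitch group of this decomposition.

By Lemma~\ref{le:FR} and \eqref{eq:free}, equality holds once we know that $P(Q)$ contains the class of $\pi^x_{C_i}$ for each $x\in\Lambda-C_i$. Enlarge $C_i\cup Z$ to a set $B\subset V$ that is maximal among the invariant sets omitting $x$. Then $B\cap\Delta$ is small and contains $C_i\cup Z$, so it equals $C_i\cup Z$. Hence $K=B-\st(x)$ meets $\Delta$ in exactly $C_i$. By Lemma~\ref{le:elements}(2) the class of $\pi^x_K$ lies in $G$, and it induces $\pi^x_{C_i}$.

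\medskip
\noindent\textbf{Case 3: $U(y)=\Delta$ for some $y\in Y$.}
We show that $Q$ is itself free abelian of finite rank, so that the theorem holds with $\Lambda=\emptyset$.

Put $S=\st(y)\cap\Delta$ and $L=S-\{y\}$. As $y\notin F$, the set $\{y\}$ is invariant, and hence so is $S$ by Lemmas~\ref{le:star} and~\ref{le:intersection}(2). As $y\notin Z$, the set $S$ is small. So each element of $Q$ has a representative $\phi\in\aut(A_\Delta)$ fixing $S$ pointwise.

Let $b\in\Delta-S$. Since $b\in U(y)$, some small set contains both $y$ and $b$. On these two vertices $\phi$ therefore agrees with conjugation by some $g_b\in A_\Delta$. This element centralizes $y$, so $g_b\in A_S=\langle y\rangle\times A_L$. Composing $\phi$ with conjugation by a suitable power of $y$ then gives a representative mapping $A_{L\cup\{b\}}$ into itself. This holds for every element of $Q$, so $L\cup\{b\}$ is invariant by Lemma~\ref{le:intersection}(1). It omits $y$, so it is small.

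Consequently $\phi$ agrees on $L\cup\{b\}$ with conjugation by some $h\in A_\Delta$. This means that
\[h\in A_{L^\perp}\qquad\text{and}\qquad g_b^{-1}h\in A_{\st(b)}.\]
The retraction $r_S$ fixes $g_b$ and maps every special subgroup into itself, so both conditions also hold for $r_S(h)$. We may therefore replace $g_b$ by $r_S(h)$, which lies in $A_{S\cap L^\perp}=A_{Z(S)}$.

Each element of $Q$ is thus represented in the group $W$ of automorphisms of $A_\Delta$ that fix $S$ pointwise and conjugate each $b\in\Delta-S$ by an element $g_b$ of the free abelian group $A_{Z(S)}$. For $\phi\in W$, $x\in Z(S)$ and $b\in\Delta-\st(x)$, let $e_x(b)$ be the exponent of $x$ in $g_b$. Two choices of $g_b$ give the same image of $b$ exactly when they agree modulo $A_{Z(S)\cap\st(b)}$. So $\phi\mapsto(e_x)_x$ is a well-defined injective homomorphism.

An element of $A_\Delta$ centralizing $S$ centralizes $y$, and so lies in $A_{Z(S)}$. Hence $\phi\in W$ is inner exactly when every function $e_x$ is constant. It follows that $Q$ embeds in
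\[\bigoplus_{x\in Z(S)}\Z^{\Delta-\st(x)}/\{\text{constant functions}\},\]
which is free abelian of finite rank.
\end{proof}

\section{Decomposing $\out^0(A_\G)$}

\subsection{The decomposition theorem}

Theorem~\ref{th:A} is the case $\calg=\calh=\emptyset$ of the following statement, which is \cite[Theorem~5.9]{DW}.

\begin{theorem}\label{th:series}
For all sets $\calg$ and $\calh$ of special subgroups, $G=\outgh$ has a finite subnormal series with quotients of the three kinds listed in Theorem~\ref{th:A}.
\end{theorem}

\begin{proof}
We induct on the number of subsets of $V$ on which $G$ does not act trivially. If $G$ acts trivially on $V$, then $G=1$. Otherwise there is a set $\Delta$ as in Theorem~\ref{th:C}, and we consider
\begin{equation}\label{eq:series}
\ker R_\Delta\ \trianglelefteq\ \ker(P\circ R_\Delta)\ \trianglelefteq\ G.
\end{equation}
The two quotients are $\ker P$ and $P(Q)$, which are of the required kinds. By \eqref{eq:kernel}, the group $\ker R_\Delta$ is a relative automorphism group. It acts trivially on $\Delta$, and on every set on which $G$ does, so the inductive hypothesis applies to it.
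\end{proof}

\subsection{Classifying spaces}

The passage to Theorem~\ref{th:B} uses the same published results as in \cite{DW}.
\begin{itemize}
\item[(F1)] Type F passes to finite index subgroups and is closed under extensions \cite[Theorem~7.3.4]{Geo}.
\item[(F2)] For $l\geq3$, the level $l$ congruence subgroup of $\gl(n,\Z)$ is torsion-free (Minkowski) and of type F \cite[Section~11]{BS}. The level $l$ congruence subgroup of $\out(\F_m)$ is also torsion-free, since the kernel of $\out(\F_m)\to\gl(m,\Z)$ is \cite{BT}.
\item[(F3)] Let $A=A_1\ast\dots\ast A_k\ast\F_m$, where all the groups $A_i$, $Z(A_i)$ and $A_i/Z(A_i)$ are of type F. A finite index subgroup of the Fouxe-Rabinovitch group is of type F if its image in $\out(\F_m)$, obtained by killing the $A_i$, is torsion-free. This is due to Guirardel and Levitt \cite[Proposition~3.7 and its proof]{GL}.
\end{itemize}
If $A_i$ is a RAAG, then so are $Z(A_i)$ and $A_i/Z(A_i)$. RAAGs are of type F \cite{CD}, so (F3) applies to the decompositions in Theorem~\ref{th:C}.

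\begin{theorem}\label{th:typeF}
Let $l\geq3$. Then $\out^{[l]}(A_\G)\subset\out^0(A_\G)$, and for every $G=\outgh$ the group $G^{[l]}=G\cap\out^{[l]}(A_\G)$ is of type F.
\end{theorem}

\begin{proof}
Suppose that $\sigma\psi$ acts as the identity on $H_1(A_\G;\Z/l\Z)$, where $\sigma$ is a graph symmetry and $\psi\in\aut^0(A_\G)$. By Lemma~\ref{le:cone} it takes the span of $V_{\geq v}$ to the span of $V_{\geq\sigma(v)}$. These sets are therefore equal, and $v\leq\sigma(v)\leq v$ for all $v$. So $\sigma$ is a product of transpositions of vertices $v,w$ with $v\leq w\leq v$. Just as in $\aut(\F_2)$, such a transposition is a word in $\iota_v$, $\iota_w$, $\rho^w_v$ and $\rho^v_w$. This proves the inclusion.

Now use the induction of Theorem~\ref{th:series}, and intersect \eqref{eq:series} with $G^{[l]}$. The bottom term is of type F by induction. The first quotient is a subgroup of $\ker P$, so it is free abelian of finite rank. The second quotient is $T=P(R_\Delta(G^{[l]}))$, which has finite index in $P(Q)$. The group $T$ acts as the identity on $H_1(A_\Lambda;\Z/l\Z)$, because this is a subquotient of $H_1(A_\G;\Z/l\Z)$. Hence $T$ is of type F, by (F1) and (F2) if $P(Q)=\gl(n,\Z)$, and by (F2) and (F3) if $P(Q)$ is a Fouxe-Rabinovitch group. By (F1), $G^{[l]}$ is of type F.
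\end{proof}

Taking $\calg=\calh=\emptyset$ proves Theorem~\ref{th:B}.

\section{Generators and examples}

Nothing in this section is needed for the proofs above. We first recover \cite[Theorem~D]{DW}.

\begin{corollary}
The group $G=\outgh$ is generated by the classes of inversions, transvections and partial conjugations that it contains.
\end{corollary}

\begin{proof}
By the same induction, it suffices to show that the restrictions of these elements generate $Q$. We use the notation of the proof of Theorem~\ref{th:C}.

In Cases~1 and~2 we saw that they generate $P(Q)$. For an element of $\ker P$, the map $f$ vanishes on the vertices outside $F$, since these are sent to conjugates. So $\ker P$ is generated by the classes of $\rho^z_v$ with $v\in F$ and $z\in Z$.

In Case~3, let $\phi\in W$ represent an element of $Q$, and fix $x\in Z(S)$. Each $b\in\Delta-\st(x)$ lies in a maximal invariant set $B$ omitting $x$, which is unique by \eqref{eq:max}. The set $B\cap\Delta$ is small, so $\phi$ acts on it as conjugation by a single element $h$. On $(B\cap\Delta)-\st(x)$ the function $e_x$ is therefore constant, equal to the exponent sum of $x$ in $h$. It follows that $\phi$ is a product of powers of the restrictions of the automorphisms $\pi^x_{B-\st(x)}$, as $x$ and $B$ vary.
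\end{proof}

\begin{example}
Let $\G$ be the path with consecutive vertices $a,b,c,d$, and start with $G=\out^0(A_\G)$. The choices $\Delta=\{b\}$ and then $\Delta=\{c\}$ fall under Case~1, and each contributes $\gl(1,\Z)$. Next, $\Delta=\{a,b,c\}$ falls under Case~2, with $F=\{a\}$, $Z=\{b\}$ and $C_1=\{c\}$. It contributes a copy of $\Z$ generated by $\rho^b_a$, and the Fouxe-Rabinovitch group generated by $\iota_a$ and $\rho^c_a$. The set $\{b,c,d\}$ behaves symmetrically, and the remaining kernel is trivial.
\end{example}

\begin{example}
Let $\G$ consist of three isolated vertices $a,y,b$, and take $\calg=\emptyset$ and $\calh=\{\{a,y\},\{y,b\}\}$. Then $G$ is infinite cyclic, generated by the class of $\pi^y_{\{b\}}$. The set $\{a,b\}$ is not invariant, so $\Delta=V$. Here $U(y)=\Delta$, and we are in Case~3.
\end{example}

\end{document}
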